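\documentclass[a4paper,aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\m}{{\mathbf m}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\h}{{\mathbf h}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\GG}{{\cal G}}
\newcommand{\ZZ}{{\cal Z}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ave}[1]{\left\langle #1\right\rangle}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Fat-Tailed Random Graphs with Hidden Color}
\author{Claude}
\date{Autonomous unpublished manuscript}

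\begin{abstract}
We extend the local and global analysis of random graphs with hidden
color to degree distributions with a power tail of exponent
$2<\tau<3$. We treat the grand canonical ensemble of simple graphs,
with any number of colors and a positive color preference matrix.
S\"oderberg's rules for subgraph counts are proved to hold once the
divergent moments are renormalized by a self-consistent Gaussian
cutoff. The power counting changes: a leafless graph with $v$ vertices
and $e$ edges has an expected count of order $\La^{2v-e}$, where
$\La=N^{(3-\tau)/(5-\tau)+o(1)}$. The largest clique has four or five
vertices for every such $\tau$, and the number of 5-cliques is
asymptotically Poissonian, with mean $(3-\tau)^5/120$ for a single
color. Edge dilution yields a sharp percolation threshold of order
$1/\La$, which we determine together with the size of the emerging
cluster.
\end{abstract}

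\maketitle

\section{Introduction}

Many observed networks have a degree distribution with a power tail of
exponent $2<\tau<3$. They also display correlations between the two
ends of an edge, and they are usually {\em simple}, having no
self-couplings or multiple edges. It is desirable to have a calculable
ensemble with all three features.

A general source of correlations is the hidden stub coloring of
S\"oderberg's {\em CDRG} models \cite{S1}. In ref.~\cite{S2} he derived
Feynman rules for their subgraph counts, the probability of obtaining
a simple graph, the cluster size distribution and the percolation
threshold. That analysis assumes finite moments, and most of its
formulas involve second moments, which diverge for $\tau<3$. He left
the extension to fat tails open, pointing to simple graphs as the
delicate case.

Colored and multipartite models have since been developed further
\cite{Kry,Mai}, and much is known about fat tails without color. Loops
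and cliques have been counted under an imposed cutoff \cite{BM}, and
general subgraphs in the erased configuration model \cite{HLS}. A
uniform simple graph with given power-law degrees has of order
$N^{3(3-\tau)/2}$ triangles \cite{GHSS}. The bond percolation threshold
is of order $N^{-(3-\tau)/(\tau-1)}$ for multigraphs \cite{DHL}, and
$N^{-(3-\tau)/2}$ for simple graphs with independent edges, where a
``tiny giant'' of order $\sqrt N$ emerges \cite{BDH}.

In those works the degrees, or vertex weights, are fixed in advance.
In the {\em grand canonical} ensemble of ref.~\cite{S2} they are
redrawn until the graph is simple, so simplicity acts back on them.
For one color this is the repeated configuration model, analyzed in
ref.~\cite{BDM} for finite variance. With infinite variance the
probability of a simple graph tends to zero \cite{Jan}, and typical
properties of multigraphs need not carry over. The back reaction was
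noted by Burda and Krzywicki \cite{BK}. The closest earlier result is
due to Dorogovtsev {\em et al.} \cite{DMPS}. By a truncated expansion
and a saddlepoint approximation they found a Gaussian degree cutoff at
$N^{1/(5-\tau)}$ in a related uncolored ensemble, later examined
numerically \cite{WBJ}. The scale and shape of the cutoff are thus
their discovery.

Here we derive the colored form of the cutoff with full control of the
errors, and use it to obtain our main results. These are the
asymptotic expected count of every small subgraph, with limit laws,
and the percolation threshold, with the size of the largest cluster
above it. To our knowledge both are new even for a single color.

Sections \ref{Not} and \ref{Mod} fix the notation and the model.
Section \ref{Stub} analyzes stub pairing in simple graphs and
establishes the cutoff. Subgraph counts are treated in section
\ref{Loc} and clusters in section \ref{Glob}. Section \ref{Sub} works
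out two subclasses, and section \ref{Con} concludes.

\section{Notation and basic concepts}
\label{Not}

Every stub has a color $a\in\{1,\dots,K\}$. A vertex has a colored
degree $\m=(m_1,\dots,m_K)$ and a degree $m=|\m|$, where
$|\x|=\sum_ax_a$. The indices $a,b$ refer to colors and $i,j$ to
vertices. For a colored degree sequence $d=(\m_i)$ we put
\[
\M=\sum_i\m_i,\qquad M=|\M|,\qquad Q=\sum_im_i^2,\qquad
\Delta=\max_im_i .
\]
In a pairing of the stubs, $st$ denotes an edge joining the stubs $s$
and $t$, and $n_{ab}$ counts the oriented edges with colors $(a,b)$.

A {\em leaf} is a vertex of degree one. To {\em split} a vertex is to
distribute its stubs over several new vertices, and to {\em dissolve}
it is to split it into leaves. A stub is {\em remote} from a vertex if
it lies neither on that vertex nor on one of its neighbors.

The letters $c,C$ denote positive constants independent of $N$, and
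``whp'' means with probability tending to one. The symbols $o_P$ and
$O_P$ denote orders in probability.

\section{Model definitions}
\label{Mod}

\subsection{Asymptotic model}

\noindent\fbox{\parbox{0.96\linewidth}{{\bf Fat-tailed CDRG model:}
\begin{itemize}
\item The colored degree distribution $\{p_\m\}$ has mean $\bmu$, with
all $\mu_a>0$.
\item The tail $F(y)=\text{Prob}(m>y)$ is regularly varying with index
$1-\tau$, where $2<\tau<3$. As $y\to\infty$, the measures
$\text{Prob}(\m/y\in\cdot\,)/F(y)$ converge vaguely, away from the
origin, to a measure $\nu$.
\item The color preference matrix $\T$ is symmetric, with all
$T_{ab}>0$ and $\T\bmu=\one$.
\end{itemize}}}
\medskip

The measure $\nu$ is homogeneous of degree $1-\tau$ and describes the
color composition of large vertices. It may be concentrated on a
subset of the colors.

Choose $k=k(N)$ with $k^4F(k)\sim N$, and set $\La=N/k^2$. Then
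$NF(k)\sim\La^2$, and
\begin{equation}
k=N^{\frac1{5-\tau}+o(1)},\qquad
\La=N^{\frac{3-\tau}{5-\tau}+o(1)},\qquad
1\ll\La\ll N^{1/3}\ll k\ll N^{1/2},
\end{equation}
where each gap is a power of $N$. By regular variation and Karamata's
theorem,
\begin{equation}
\label{RV}
\frac N{\La^2}\sum_\m p_\m\,\phi(\m/k)\to\int\phi\,d\nu
\end{equation}
whenever $\phi=O(\min(1,|\x|^2))$ is continuous $\nu$-almost
everywhere. We write $\x_i=\m_i/k$.

\subsection{Ensemble of simple graphs}

Following ref.~\cite{S2}, draw $N$ colored degrees independently from
$\{p_\m\}$. If $M$ is even, draw a pairing with probability
proportional to the product of $T_{ab}$ over its edges. Repeat {\em
both} steps until a simple graph results. (If only odd degrees occur,
$N$ is taken even.)

For any sequence $d$ with $M$ even, let $P$ be the law of the weighted
pairing, $S(d)$ the probability that it is simple, and $P^*$ the law
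conditional on simplicity. Put $S(d)=0$ for odd $M$. The degree
sequence of the ensemble then has the distribution
\begin{equation}
\frac1\ZZ\,S(d)\prod_ip_{\m_i},\qquad \ZZ=\sum_dS(d)\prod_ip_{\m_i}.
\end{equation}
Up to a bounded parity factor, $\ZZ$ is the probability
$\text{Prob(simple)}$ that the multigraph is simple.

\subsection{Renormalized moments}

The cutoff will be governed by the matrix equation
\begin{equation}
\label{gap}
\B=\int\x\x^\top e^{-\x^\top\A\x}\,\nu(d\x),\qquad \A=\tfrac12\T\B\T .
\end{equation}
For symmetric matrices $\B'$ and $\A'\ge0$ (inequalities are
entrywise), define
\[
f(\B')=\tfrac14\tr(\T\B')^2,\quad
\Psi(\A')=\int\big(1-e^{-\x^\top\A'\x}\big)d\nu,\quad
I(\B')=\sup_{\A'\ge0}\big[\Psi(\A')-\tr\A'\B'\big].
\]

\stmt{Lemma 1}{Eq.~(\ref{gap}) has exactly one nonzero solution
$\B\ge0$. It is the unique minimizer of $I+f$, and the minimum is
$I_0=\frac{5-\tau}{\tau-1}f(\B)$.}

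\pf The function $\Psi$ is concave, continuous and homogeneous of
degree $(\tau-1)/2<1$. Its conjugate $I$ is convex, nonnegative and
lower semicontinuous. It is finite at matrices with positive entries,
and infinite at zero and at matrices with a negative entry. Since $f$
grows quadratically on nonnegative matrices, $I+f$ has a minimizer
$\B\ne0$.

At any minimizer, $-\nabla f(\B)=-\A$ is a subgradient of $I$, so $\A$
attains the supremum defining $I(\B)$. All entries of $\A$ are
positive. Hence $\B=\nabla\Psi(\A)$, which is eq.~(\ref{gap}). Euler's
relation gives $\frac{\tau-1}2\Psi(\A)=\tr\A\B=2f(\B)$, and with it
the value $I_0$.

Two solutions $\B,\B'$ have the same zero entries, so there is a least
$t\ge1$ with $\B/t\le\B'\le t\B$. The integral in eq.~(\ref{gap}) is
decreasing in $\B$ and homogeneous of degree $-(3-\tau)/2$. The same
inequalities therefore hold with $t^{(3-\tau)/2}$ in place of $t$,
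forcing $t=1$.\epf

We define the {\em renormalized} tail measure and its moments of order
two and higher by
\begin{equation}
\label{Bn}
\nu_*(d\x)=e^{-\x^\top\A\x}\nu(d\x),\qquad
B_{ab\dots}=\int x_ax_b\cdots\,\nu_*(d\x).
\end{equation}
All these moments are finite.

\section{Basic stub statistics}
\label{Stub}

Since simple graphs are rare, we work directly with $P^*$, using the
switching method \cite{McK,GW}. The auxiliary sequences in this section
may have any number of vertices.

\subsection{Bounds on pairing probabilities}

Call $d$ {\em tame} if $M\to\infty$ and $Q=o(M^{4/3})$. In a simple
graph, a vertex and its neighbors then carry at most
$\sqrt{(\Delta+1)Q}=o(M)$ stubs.

\stmt{Lemma 2}{Let $d$ be tame, and let $U$ be a bounded set of edges
contained in some simple pairing. Let $s,t$ be stubs outside $U$, on
vertices $i,j$. Then $P^*(st\,|\,U)\le C/M$. If $i,j$ are distinct and
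not adjacent in $U$, and $m_im_j\le c_0M$, then $P^*(st\,|\,U)\ge c/M$.
The constants $c,c_0,C$ depend only on $\T$.}

\pf In a simple pairing containing $U$ and $st$, choose an oriented
edge $s't'\notin U$ with both stubs remote from $i$ and $j$. There are
$M-o(M)$ choices. Replacing the two edges by $ss',tt'$ gives a simple
pairing, from which the original and the choice can be recovered. The
weight changes by a bounded factor. This proves the upper bound.

For small $c_0$ it follows that $i,j$ are nonadjacent with conditional
probability at least $1/2$. In such a pairing let $\bar s,\bar t$ be
the partners of $s,t$. Choose $s't'\notin U$ with both stubs remote
from the vertices of $s,t,\bar s,\bar t$, and switch
\begin{equation}
\label{sw}
\{s\bar s,\ t\bar t,\ s't'\}\longrightarrow\{st,\ s'\bar s,\ t'\bar t\}.
\end{equation}
There are $M-o(M)$ choices, the result is simple, and each result
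arises at most $M^2$ times. This proves the lower bound.\epf

\subsection{Splitting and merging vertices}

Splitting leaves $P$ unchanged and preserves simplicity, so {\em it
never decreases $S$}. Conversely, let $d'$ arise from $d$ by merging a
leaf, with stub $s$, into vertex $i$. Simplicity is lost exactly when
the partner of $s$ lies on $i$ or on a neighbor of $i$. Hence
\begin{equation}
\label{merge}
1-\frac{S(d')}{S(d)}=\sum_{r\in i}P^*(sr)
+\sum_{r\in i}\sum_{j\ne i}\ \sum_{t\ne t'\in j}P^*(st,\,rt'),
\end{equation}
where $P^*$ refers to $d$. The identity is exact, because the events on
the right are disjoint in a simple graph.

\stmt{Lemma 3}{Let $d$ be tame. (a) $S(d)\ge\exp(-CQ^2/M^2)$. (b) Let
$W$ be a set of vertices of degree at least two, and put
$Q_W=\sum_{j\in W}m_j^2$. If $i\notin W$ and $m_im_j\le c_0M$ for all
$j\in W$, then dissolving $i$ multiplies $S$ by at least
$\exp[c\,m_i(m_i-1)Q_W/M^2]$.}

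\pf Build $d$ by successive mergers from $M$ leaves, for which $S=1$.
All intermediate sequences are tame. By Lemma 2, the right side of
eq.~(\ref{merge}) is at most $Cm_iQ/M^2=o(1)$ in each of the fewer than
$m_i$ steps that build vertex $i$. This gives (a). For (b), rebuild $i$
alone. When it has $l$ stubs, the terms with $j\in W$ contribute at
least $c\,l\,Q_W/M^2$.\epf

\subsection{Sharp pairing probabilities}

Call $d$ {\em regular} if $\M/N\to\bmu$ and $Q=O(N\La)$. A regular
sequence is tame and has $S(d)\ge e^{-C\La^2}$.

The map $\mathbf z\mapsto(z_a(\T\mathbf z)_a)_a$ has at $\bmu$ the
Jacobian $\delta_{ab}+\mu_aT_{ab}$. This is invertible, since
$\mu_aT_{ab}$ is a positive column-stochastic matrix. For regular $d$
there is thus a vector $\mathbf z\to\bmu$ such that
$n^*_{ab}=Nz_aT_{ab}z_b$ has row sums $M_a$. Call the edge counts
$n=\{n_{ab}\}$ {\em typical} if $\|n-n^*\|\le N^{0.9}$.

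\stmt{Lemma 4}{Let $d$ be regular. Under both $P$ and $P^*$, the counts
$n$ are typical except with probability $e^{-cN^{0.8}}$, and
$\ave{n_{ab}}=n^*_{ab}+O(\La^2)$.}

\pf The number of pairings with counts $n$ is
$\prod_aM_a!/(\prod_{a<b}n_{ab}!\prod_an_{aa}!!)$. Under $P$, the
variables $n_{ab}$ ($a<b$) and $n_{aa}/2$ are therefore independent
Poissonians with means $n^*_{ab}$ and $n^*_{aa}/2$, conditioned on the
row sums. The condition has probability at least $N^{-C}$, since it is
met within a bounded distance of $n^*$: round the off-diagonal
entries, and use the entries $n_{1a}$ to correct parities. Poisson tail
bounds and $S(d)\ge e^{-C\La^2}$ now give, under either law,
\[
\text{Prob}\big(\|n-n^*\|>y\sqrt N\big)\le e^{C\La^2-cy^2}.
\]
This proves the first claim, and also $\ave{\|n-n^*\|^2}=O(N\La^2)$.

For $a\ne b$, exchanging partners turns an ordered pair of $ab$-edges
bijectively into an oriented $aa$-edge and an oriented $bb$-edge. It
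preserves simplicity unless the two edges share a vertex or are joined
by an edge. By Lemma 2, the $P^*$-expected number of such pairs is
$O(Q+Q^2/M)=O(N\La^2)$. Under either law, then,
\[
T_{aa}T_{bb}\ave{n_{ab}^2}-T_{ab}^2\ave{n_{aa}n_{bb}}=O(N\La^2).
\]
Put $y_{ab}=\ave{n_{ab}}/n^*_{ab}-1$. Expansion around $n^*$ gives
$2y_{ab}=y_{aa}+y_{bb}+O(\La^2/N)$, so the row sums yield
$\sum_bn^*_{ab}(y_{aa}+y_{bb})=O(\La^2)$. Multiplying by $y_{aa}$ and
summing over $a$, we get
\[
cN\max_ay_{aa}^2\le\tfrac12\sum_{ab}n^*_{ab}(y_{aa}+y_{bb})^2
\le C\La^2\max_a|y_{aa}| .
\]
Hence all $y_{ab}=O(\La^2/N)$.\epf

\stmt{Lemma 5}{Let $d$ be regular with $\Delta^2=o(N)$, and let $n$ be
typical. Let $U$ be a set of $o(N)$ edges contained in a simple pairing
with counts $n$. If $s,t$ are stubs outside $U$, with colors $a,b$, on
distinct vertices not adjacent in $U$, then uniformly
$P^*(st\,|\,U,n)=(1+o(1))T_{ab}/N$.}

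\pf All simple pairings with counts $n$ that contain $U$ have equal
weight. Let $X$ of them have the vertices $i,j$ of $s,t$ nonadjacent,
and let $Y$ of them contain $st$. Use the switch (\ref{sw}) with $s',t'$
of colors $a,b$, which preserves $n$. There are $n_{ab}-o(N)$ valid
forward choices. There are $M_aM_b-o(N^2)$ valid backward choices: it
suffices that $s',t'$ lie outside $U$, that they and their partners be
remote from $i$ and $j$, and that $t'$ be remote from the vertex of
$s'$. Thus $Y/X\sim n_{ab}/(M_aM_b)\sim T_{ab}/N$. Summing over the at
most $\Delta^2$ stub pairs of $i,j$ shows that these vertices are
nonadjacent with conditional probability $1-o(1)$.\epf

Now build a regular $d$ with $\Delta^2=o(N)$ one vertex at a time, and
insert Lemmas 4 and 5 in eq.~(\ref{merge}). With
$\mathbf E_i=\m_i\m_i^\top-\text{diag}(\m_i)$, the result is
\[
-\ln S(d)=\frac{1+o(1)}{2N^2}\sum_{j<i}\tr(\T\mathbf E_i\T\mathbf E_j)+O(\La).
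\]
Dropping the terms $\text{diag}(\m_i)$ and including $j=i$ changes this
by $O(\La)$. Therefore
\begin{equation}
\label{S}
\ln S(d)=-\La^2\big[f(\hat\B)+o(1)\big],\qquad
\hat\B=\La^{-2}\sum_i\x_i\x_i^\top .
\end{equation}
The error here is too large to control a single vertex. For that we
need the following estimate.

\stmt{Lemma 6}{If $d^+$ arises from a regular $d$ by adding two leaves,
then $c\le S(d^+)/S(d)\le1+C\La^2/N$.}

\pf Let the new stubs $s,t$ have colors $a,b$, and let $P,P^*$ refer to
$d^+$. Given $st$, the remaining stubs form a weighted pairing for $d$,
so $S(d^+)/S(d)=P(st)/P^*(st)$. By symmetry,
$P(st)=\ave{n_{ab}}_P/[M_a(M_b-\delta_{ab})]$. The lower bound now
follows from Lemma 2.

For the upper bound, apply the color-preserving switch (\ref{sw}) to
the simple pairings without $st$, which have $P^*$-probability
$1-O(1/N)$. By Lemma 2, the expected number of stubs not remote from
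the neighbor of a given leaf is $O(Q^2/M^2)=O(\La^2)$. The expected
number of valid choices is thus $\ave{n_{ab}}_{P^*}-O(\La^2)$. Each
result arises at most $M_aM_b$ times, so
$M_aM_bP^*(st)\ge\ave{n_{ab}}_{P^*}-C\La^2$. Lemma 4 completes the
proof.\epf

\subsection{The degree cutoff}

\stmt{Theorem 1}{In the ensemble of simple graphs the following hold.

(a) $\displaystyle\ln\text{\rm Prob(simple)}\sim
-\frac{5-\tau}{4(\tau-1)}\,\La^2\tr(\T\B)^2$.

(b) Outside an event of probability smaller than any power of $N$, the
sequence $d$ is regular and $\Delta\le k\ln N$. The fraction of
vertices with colored degree $\m$ tends in probability to $p_\m$.

(c) If $\phi$ is continuous, polynomially bounded and $O(|\x|^2)$ at
the origin, then $\La^{-2}\sum_i\phi(\x_i)\to\int\phi\,d\nu_*$ in
$L^r$ for every $r<\infty$.}

\pf {\em Step 1: A lower bound on $\ZZ$.} Let $\tilde P$ be the law of
$N$ independent degrees drawn from
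$\tilde p_\m\propto p_\m\exp(-\m^\top\A\m/k^2)$. By eq.~(\ref{RV}),
\begin{equation}
\label{tilt}
\prod_ip_{\m_i}=\tilde P(d)\exp\Big(\La^2\big[\tr\A\hat\B-\Psi(\A)+o(1)\big]\Big).
\end{equation}
Under $\tilde P$, Chebyshev's inequality gives $\hat\B\to\B$ and
$\M/N\to\bmu$ in probability. Also $\Delta\le k\ln N$ whp, and $M$ is
even with probability at least $1/3$. Eqs.~(\ref{S}) and (\ref{tilt})
give $\ZZ\ge\exp[-\La^2(I_0+o(1))]$. We may therefore neglect any set
of sequences contributing at most $\exp[-\La^2(I_0+1)]$ to $\ZZ$.

{\em Step 2: The stub counts.} Fix $\epsilon$ small and $C$ large. By
binomial tail bounds we may assume that at least $2\La^2$ vertices have
degree in $[\epsilon k,k]$, and that at most $C\La^2$ have degree above
$k$. We call the former {\em hubs}. By Bernstein's inequality, the stub
counts on vertices of degree at most $k$ deviate from $N\bmu$ by
$\delta N$ with probability at most $\exp(-c_\delta N/k)$. This is
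negligible, since $N/k=k\La\gg\La^2$. In particular $M\ge cN$.

Suppose the vertices above $k$ carry at least $\delta M$ stubs. Choose
an integer $\ell$ with $\La\ll\ell\ll N^{1/3}$. Split these vertices
into pieces of degree $\ell$, and dissolve the remainders and all other
vertices. The remainders hold at most $C\La^2\ell=o(N)$ stubs, so there
are at least $\delta M/2\ell$ pieces. The new sequence is tame, as
$Q\le M\ell$. Dissolve half of the pieces in turn, with the other half
as $W$ in Lemma 3(b). This gives $S(d)\le\exp(-c\delta^2\ell^2)$, which
is negligible. Letting $\delta\to0$ slowly, we may assume
$\M/N\to\bmu$.

{\em Step 3: The second moment.} Let $W$ consist of
$\lceil\La^2\rceil$ hubs, and put $D=\lfloor c_0M/k\rfloor$. Both $Q_W$
and $D^2$ are of order $N\La$. Suppose $Q>C_1N\La$, with $C_1$ large.
Split each vertex outside $W$ into pieces of degree $D$ and one
remainder. The squared degrees of the resulting vertices sum to at
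least
\[
\tfrac12\sum_{i\notin W}\min(m_i^2,m_iD)
\ge\tfrac12\min\big(Q-Q_W,\ D\sqrt{Q-Q_W}\big)\ge c\sqrt{C_1}\,N\La .
\]
Dissolve some of them until this sum exceeds the last bound by at most
$D^2$. The sequence is then tame. Applying Lemma 3(b) to the remaining
ones gives $S(d)\le\exp(-c\sqrt{C_1}\La^2)$, with $c$ independent of
$C_1$. For large $C_1$ this is negligible.

The sequences retained so far form a set $\GG$ of regular sequences,
with probability at least $1-e^{-c\La^2}$.

{\em Step 4: Individual vertices.} Let $d\in\GG$, fix a vertex $i$, and
choose $W$ to avoid it. Since $m_i\le\sqrt Q\le CD$, we can split $i$
into leaves and one piece of degree $\min(m_i,D)\ge cm_i$. Dissolve
this piece using Lemma 3(b), where $Q_W/M^2\ge c/k^2$.

Fix a colored degree $\m^0$ with $p_{\m^0}>0$ for each parity that
occurs, and take the one with the parity of $m_i$. Add its stubs as
leaves and remove the $m_i$ leaves of $i$, two at a time, using Lemma 6
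and one auxiliary leaf if $m_i$ is odd. Then merge the new leaves,
which costs a factor $1-o(1)$. The resulting sequence $d^0$ is $d$ with
$\m_i$ replaced by $\m^0$, and
\[
S(d)\le C\exp\big(-c\,m_i^2/k^2+Cm_i\La^2/N\big)S(d^0).
\]
The linear term can be absorbed, because $k\La^2/N=\La/k\to0$. Repeat
this for $r$ fixed vertices and sum over the degrees of the others. We
obtain
\begin{equation}
\label{dom}
\text{Prob}(d\in\GG;\ \m_1,\dots,\m_r)\le C_r\prod_{i=1}^rp_{\m_i}e^{-c|\x_i|^2}.
\end{equation}
Adding the condition $\Delta\le k\ln N$ to $\GG$ thus removes
probability at most $CNe^{-c\ln^2N}$. For independent degrees, a fixed
deviation of a degree fraction from $p_\m$ has probability $e^{-cN}$,
which is negligible. This proves (b).

{\em Step 5: Concentration.} On $\GG$, eq.~(\ref{S}) holds and $\hat\B$
lies in a compact set. For independent degrees and any $\A'\ge0$,
eq.~(\ref{RV}) gives
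$\langle\exp(-\La^2\tr\A'\hat\B)\rangle=\exp[-\La^2(\Psi(\A')+o(1))]$.
Apply Markov's inequality on each ball of a finite cover by small
balls. For any compact set $\cal C$, the sequences in $\GG$ with
$\hat\B\in\cal C$ then contribute at most $e^{-y\La^2}$ to $\ZZ$, for
every $y<\min_{\cal C}(I+f)$ and large $N$. With Step 1 and Lemma 1,
this proves (a) and shows that $\hat\B\to\B$ in probability.

On $\GG\cap\{\|\hat\B-\B\|\le\eta\}$, the density of the ensemble
relative to $\tilde P$ is at most $\exp[(C\eta+o(1))\La^2]$. For
bounded $\phi$, Bernstein's inequality shows that a fixed deviation of
$\La^{-2}\sum_i\phi(\x_i)$ from $\int\phi\,d\nu_*$ has
$\tilde P$-probability at most $e^{-c\La^2}$. Taking $\eta$ small gives
convergence in probability.

For general $\phi$, eqs.~(\ref{dom}) and (\ref{RV}) bound the $r$th
moment on $\GG$ of $\La^{-2}\sum_{|\x_i|>R}|\phi(\x_i)|$ by
\[
C_r\Big(\int_{|\x|>R}|\phi|\,e^{-c|\x|^2}d\nu\Big)^r+o(1).
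\]
Large $R$ justifies truncating $\phi$, and $R=0$ shows that all moments
are bounded. The complement of $\GG$ does not contribute, since degrees
in a simple graph are below $N$. This proves (c).\epf

\section{Local characteristics}
\label{Loc}

\subsection{Expected subgraph counts}

Let $\g$ be a fixed simple graph without isolated vertices, having $v$
vertices, $e$ edges and $l$ leaves. Let $n_\g$ be the number of its
copies, not necessarily induced. The following rules have the form
introduced in ref.~\cite{S2}, with new vertex factors.

\medskip
\noindent\fbox{\parbox{0.96\linewidth}{{\bf Renormalized rules for the
amplitude $c_\g$:}
\begin{enumerate}
\item Give each stub of $\g$ a color index.
\item A leaf with index $a$ contributes $\mu_a$. Any other vertex, with
indices $a,b,\dots$, contributes $B_{ab\dots}$ from eq.~(\ref{Bn}).
\item An edge with indices $a,b$ contributes $T_{ab}$.
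\item Sum the product over all indices, and divide by the number of
automorphisms of $\g$.
\end{enumerate}}}

\stmt{Theorem 2}{The amplitude $c_\g$ is positive and finite, and
\begin{equation}
\label{count}
\ave{n_\g}=(c_\g+o(1))\,\La^{2v-e}\,(k/\La)^l .
\end{equation}}

\pf Since $n_\g\le N^v$, we may restrict to $d\in\GG$ and typical $n$.
By Lemma 5, each placement of $\g$ on distinct vertices and specified
stubs is present with probability $(1+o(1))\prod T_{ab}/N$.

First sum over placements without requiring distinct vertices. A leaf
then gives $M_a\sim N\mu_a=\La^2k\,(k/\La)\mu_a$. A vertex with $q\ge2$
stubs gives a sum over $i$ of falling factorials of $\m_i$, which by
Theorem 1(c) equals $\La^2k^q(B_{ab\dots}+o(1))$ in every $L^r$. Here
factorials may be replaced by powers, since the difference is $O(N)$
for $q=2$ and of order $\La^2k^{q-1}$ for $q>2$. By the same estimates,
the terms in which two vertices coincide are smaller by a factor
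$O(\La^{-2})$.

H\"older's inequality allows us to multiply the limits. The powers
combine to $\La^{2v}(k^2/N)^e(k/\La)^l$, which gives
eq.~(\ref{count}). Positivity follows from $T_{ab}>0$ and
$\nu\ne0$.\epf

For example, the expected number of $q$-cycles is asymptotic to
$\La^q\tr(\T\B)^q/2q$. The triangle count has exponent
$3(3-\tau)/(5-\tau)$, strictly below the value $3(3-\tau)/2$ found for
prescribed degrees \cite{GHSS}.

\subsection{Count distributions}

With finite moments, a connected graph with more than one loop is
asymptotically absent \cite{S2}. Here the dividing line moves from
$e=v$ to $e=2v$. Let $\omega(\g)$ be the minimum of $2v'-e'$ over all
subgraphs of $\g$ with $v'\ge1$ vertices and $e'$ edges.

\stmt{Theorem 3}{(a) If $\omega(\g)>0$, then $n_\g/\ave{n_\g}\to1$ in
probability. (b) If $\omega(\g)<0$, then $n_\g=0$ whp. (c) If $e=2v$
and every nonempty proper subgraph has $e'<2v'$, then $n_\g$ is
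asymptotically Poissonian with mean $c_\g$. (d) Whenever
$\omega(\g)=0$, the probability that $\g$ occurs stays away from both
zero and one.}

\pf We use the classical overlap expansion \cite{Bol,S2}. Disjoint
pairs of copies contribute $(1+o(1))\ave{n_\g}^2$ to $\ave{n_\g^2}$.
The union of two copies sharing $v'$ vertices and $e'$ edges has at
most $2l$ leaves. By Theorem 2, such pairs contribute
$O(\La^{e'-2v'})\ave{n_\g}^2$. This proves (a), and the lower bound in
(d).

A minimal subgraph with $2v'<e'$ has no vertex of degree below three,
so its expected count tends to zero. This proves (b).

In case (c), $\g$ has no leaves. Consider $r$ distinct copies that are
not vertex-disjoint, and add them one at a time, starting with two that
overlap. The quantity $2v-e$ of the union becomes negative at the
second step and never increases. Only disjoint copies therefore
contribute to the $r$th factorial moment, which tends to $c_\g^r$.

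Finally, any $\g$ with $\omega(\g)=0$ contains a subgraph of the kind
in (c). This gives the upper bound in (d).\epf

Case (c) includes every connected 4-regular graph. The complete graphs
$K_4$, $K_5$ and $K_6$ fall under (a), (c) and (b), respectively. Thus
{\em the largest clique has four or five vertices whp}, and it has five
with limiting probability $1-\exp(-c_{K_5})$.

\section{Global properties}
\label{Glob}

In this section we condition on typical $n$ and on sequences $d\in\GG$
along which the limits in Theorem 1 hold. This suffices for statements
in probability, by passing to subsequences.

\subsection{Connected component statistics}

Let $H(\x)=\sum_\m p_\m\x^\m$. The cluster equations of
refs.~\cite{S1,S2} are
\begin{equation}
\label{gh}
g(z)=zH(\h(z)),\qquad h_a(z)=z\sum_bT_{ab}\,\partial_bH(\h(z)).
\end{equation}
Their power series solution $g(z)=\sum_qP_qz^q$ describes the total
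size of a branching process. Its root has the law $\{p_\m\}$, and an
$a$-stub leads to a $b$-stub on a vertex of colored degree $\m$ with
probability $T_{ab}m_bp_\m$. These equations need no renormalization.

\stmt{Theorem 4}{The fraction of vertices in clusters of size $q$ tends
in probability to $P_q$. The fraction in the largest cluster tends in
probability to $1-g(1)>0$.}

\pf Reveal the partners of stubs one at a time. While $o(N)$ edges have
been revealed, Lemma 5 shows that an $a$-stub reaches a $b$-stub on an
untouched vertex of fixed colored degree $\m$ with probability
$T_{ab}m_bp_\m+o(1)$. These limits sum to one. Finite explorations from
two random roots therefore converge to independent branching
processes. This proves the first claim and the upper bound in the
second.

Truncate the process by discarding vertices of degree above $L$, and
discarding each other vertex with probability $1/L$. The mean matrix is
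positive on the colors that occur as offspring, and its trace diverges
with $L$. Some fixed truncation thus survives with positive probability
from every color. On survival of the full process, some stub almost
surely starts an infinite line in that truncation, by L\'evy's zero-one
law. Hence the truncated survival probability tends to $1-g(1)$ as
$L\to\infty$.

Put $R=k\La^{1/4}$. A surviving truncated process grows exponentially,
and reaches $R$ free stubs within $O(R\ln N)$ revelations whp. Since
$(R\ln N)^2=o(N)$, no two active stubs meet during this time, whp. By
thinning, the two explorations can thus be coupled to independent
truncated processes.

Suppose both reach $R$ free stubs, and let $W$ consist of
$\lceil\La^2\rceil$ hubs. Each revelation hits a given hub with
probability $O(k/N)$, so whp no hub in $W$ loses half its stubs. A free
stub of the first cluster reaches a new hub with probability at least
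$c\La^2k/N$, so its $R$ stubs reach $c\La^{5/4}$ hubs whp. The second
cluster misses all of these with probability at most
$\exp(-cR\La^{5/4}k/N)=\exp(-c\La^{1/2})$.

Two random roots are therefore connected with probability at least
$(1-g(1))^2-o(1)$. Together with the first claim, this forces the
largest cluster to hold a fraction $1-g(1)$.\epf

\subsection{The percolation threshold}

Since a giant is always present, the transition appears only under
strong dilution. Retain each edge independently with probability
$\lambda/\La$, where $\lambda>0$ is fixed. Let $\rho$ be the Perron
eigenvalue of $\T\B$, and let $\uu(\lambda)$ be the largest
nonnegative solution of
\begin{equation}
\label{u}
\uu=\Phi_\lambda(\uu)\equiv\int\T\x\,\big(1-e^{-\lambda\x\cdot\uu}\big)\,\nu_*(d\x).
\end{equation}

\stmt{Theorem 5}{The largest cluster of the diluted graph has
$[\lambda\,\bmu\cdot\uu(\lambda)+o_P(1)]\,N/k$ vertices, and the second
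largest has $o_P(N/k)$. Here $\uu(\lambda)\ne0$ if and only if
$\lambda\rho>1$. For $\lambda\rho<1$ the largest cluster has only
$O_P(k)$ vertices.}

The critical edge probability is thus $1/(\La\rho)$, and the emerging
cluster is of order $N/k=N^{(4-\tau)/(5-\tau)+o(1)}$. The picture
behind the lower bound, a core of large vertices together with their
neighbors, is taken from ref.~\cite{BDH}.

\medskip
\pf {\em The fixed point.} The map $\Phi_\lambda$ is increasing and
concave, with derivative $\lambda\T\B$ at zero, and
$\Phi_\lambda(t\one)=o(t)$ as $t\to\infty$. A nonzero fixed point has
positive entries and obeys $\uu<\lambda\T\B\uu$, which requires
$\lambda\rho>1$. If $\lambda\rho>1$, iteration from a small Perron
vector increases to such a fixed point. It is unique, because
$\Phi_\lambda(t\uu)>t\uu$ for $0<t<1$.

This strict inequality persists if $\lambda$ is lowered slightly and
the integral is restricted to $\delta\le|\x|\le1/\delta$ with $\delta$
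small. The largest fixed point of the modified map therefore tends to
$\uu(\lambda)$ as the modification is removed. Also
$\uu(\lambda')\downarrow\uu(\lambda)$ as $\lambda'\downarrow\lambda$,
since the limit is a fixed point.

{\em Comparison with independent edges.} Give the edges independent
exponential clocks of rate one, and retain those that ring before time
$-\ln(1-\lambda/\La)$. Given the set $U$ retained so far, the edge $st$
appears at rate $P^*(st\,|\,U,n)$. Whp only $O(N/\La)$ edges appear, so
Lemma 5 applies throughout. Two vertices $i,j$ not yet joined are thus
joined at a rate of at most $(1+o(1))\m_i^\top\T\m_j/N$.

Call $i$ a {\em core} vertex if $\delta\le|\x_i|\le1/\delta$. As
$k/\La$ grows like a power of $N$, whp every core vertex retains
$(1+o(1))\lambda m_i/\La=o(m_i)$ edges. Between core vertices the rate
bound is therefore asymptotically attained.

Let $G(\lambda)$ be the graph with independent edges of probabilities
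$1-\exp(-\lambda\x_i^\top\T\x_j/\La^2)$, and fix
$\lambda''<\lambda<\lambda'$. Thinning of Poisson processes gives a
coupling in which, whp, the diluted graph lies inside $G(\lambda')$ and
contains the core part of $G(\lambda'')$.

{\em Lower bound.} Assume $\lambda\rho>1$, with $\lambda''$ near
$\lambda$ and $\delta$ small. The core part of $G(\lambda'')$ is an
inhomogeneous random graph with the bounded, continuous, positive
kernel $\kappa(\x,\y)=\lambda''\x^\top\T\y$. Its type measure, divided
by $\La^2$, tends to the restriction of $\nu_*$ to the core. By
Theorems 3.1 and 9.10 of ref.~\cite{BJR}, the type measure of its
largest component, divided by $\La^2$, tends in probability to
$\sigma\,d\nu_*$. Here $\sigma$ is the largest solution on the core of
$\sigma=1-\exp(-\int\kappa\sigma\,d\nu_*)$.

We have $\sigma(\x)=1-e^{-\lambda''\x\cdot\uu''}$, where $\uu''$ is the
largest fixed point of the modified map. Using $\T\bmu=\one$, the
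retained degrees of the vertices in this component sum to
\[
(1+o_P(1))\frac{\lambda k}{\La}\,\La^2\int|\x|\,\sigma\,d\nu_*
=\big[\lambda\,\bmu\cdot\uu''+o_P(1)\big]\frac Nk .
\]
The number of their distinct neighbors falls short of this by at most
the number of retained two-edge paths between core vertices. The latter
has expectation $O(\La^{-2}(\La^2k)^2Q/N^2)=O(\La^2)=o(N/k)$. Letting
$\delta\to0$ and $\lambda''\uparrow\lambda$ gives the lower bound.

{\em Upper bound.} The expected number of paths with $q\ge1$ edges in
$G(\lambda')$ is at most
\begin{equation}
\label{paths}
\frac{\lambda'}{\La^2k^2}\,\M^\top(\lambda'\T\hat\B)^{q-1}\T\M
\le Ck^2\,\big\|(\lambda'\T\hat\B)^{q-1}\big\| .
\end{equation}
If $\lambda'\rho<1$, the sum over $q$ is $O(k^2)$. It bounds the
expected number of connected pairs, which proves the subcritical claim.

In general, let $\sigma_i(q)$ be the probability that a path with $q$
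edges starts at $i$ in $G(\lambda')$. Conditioning on the graph without
$i$ and applying Jensen's inequality gives, by induction,
\[
\sigma_i(q+1)\le1-e^{-\lambda'\x_i\cdot\uu_q},\qquad
\uu_0=\La^{-2}\sum_j\T\x_j,\qquad \uu_{q+1}=\hat\Phi(\uu_q).
\]
Here $\hat\Phi$ is $\Phi_{\lambda'}$ with $\nu_*$ replaced by
$\La^{-2}\sum_j\delta_{\x_j}$. It is increasing and concave, and tends
to $\Phi_{\lambda'}$ locally uniformly.

Given $\eta\in(0,1)$, choose a constant vector $\w\ge\one$ with
$\Phi_{\lambda'}(\w)<\eta\w$. For large $N$, concavity gives
$\hat\Phi(t\w)\le\eta t\w$ for all $t\ge1$. Since $\uu_0\le N\w$, the
iterates fall below $\w$ within $\lceil\ln N/\ln(1/\eta)\rceil$ steps.
After a bounded number of further steps they lie below
$\uu(\lambda')+\eta\one$. Let $q$ be the total number of steps, and let
$Y$ count the vertices of $G(\lambda')$ that start a path with $q+1$
edges. Then
\begin{equation}
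\label{Y}
\ave Y\le\lambda'\sum_i\x_i\cdot\uu_q
\le\big[\lambda'\,\bmu\cdot\uu(\lambda')+C\eta\big]N/k .
\end{equation}

A diluted cluster containing a vertex not counted by $Y$ has diameter
at most $2q$. By eq.~(\ref{paths}), the expected number of paths with
at most $2q$ edges is $O(k^2C^{2q})$, which is $O(k^2\La)$ for small
$\eta$. The largest such cluster thus has size
$O_P(k\sqrt\La)=o_P(N/k)$. All other clusters together have at most
$Y$ vertices.

Finally, as $\eta\to0$ and $\lambda'\downarrow\lambda$, the bound
(\ref{Y}) approaches the lower bound already proved whp for the largest
cluster. Markov's inequality, applied to the excess of $Y$ over that
lower bound, gives the claims about the two largest clusters.\epf

\section{Two solvable subclasses}
\label{Sub}

\subsection{A single color}

For $K=1$ we have $T=1/\ave m$ and $A=T^2B/2$. If
$p_m\sim C_0m^{-\tau}$, eq.~(\ref{gap}) gives
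\[
\frac A{k^2}\sim\left[\frac{C_0\,\Gamma\big(\frac{3-\tau}2\big)}
{4\ave m^2N}\right]^{2/(5-\tau)},
\]
in agreement with eq.~(9) of ref.~\cite{DMPS}. Integration by parts
shows that the fourth moment of $\nu_*$ is
$(3-\tau)B/2A=(3-\tau)/T^2$. A connected 4-regular graph has $2v$
edges, so its limiting Poisson mean is
\begin{equation}
c_\g=\frac{(3-\tau)^v}{|\text{Aut}\,\g|},\qquad\text{in particular}\quad
c_{K_5}=\frac{(3-\tau)^5}{120}.
\end{equation}
This depends on the degree distribution only through $\tau$.

\subsection{Two symmetric colors}

Give all stubs of a vertex the same color, chosen from two by a fair
coin independently of the degree. Put $T_{11}=T_{22}=(1+\theta)/\ave m$
and $T_{12}=(1-\theta)/\ave m$, with $|\theta|<1$. Then $h_1=h_2$ in
eq.~(\ref{gh}), and $\theta$ drops out. With finite moments, it has no
effect on the cluster sizes or the percolation threshold.

With a fat tail it does affect the threshold. The matrix $\B$ is
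$\beta/2$ times the identity, with
$A_{11}=\beta(1+\theta^2)/2\ave m^2$ and
$\beta\propto A_{11}^{-(3-\tau)/2}$. Since $\rho=\beta/\ave m$, the
critical edge probability is raised by the factor
\begin{equation}
(1+\theta^2)^{(3-\tau)/(5-\tau)}
\end{equation}
relative to the uncolored model. Summing over the colorings of five
vertices gives
\[
c_{K_5}=\frac{(3-\tau)^5}{120}\,
\frac{(1+\theta)^{10}+5(1+\theta)^6(1-\theta)^4+10(1+\theta)^4(1-\theta)^6}
{16(1+\theta^2)^5}.
\]
The second factor tends to zero as $\theta\to-1$ and to two as
$\theta\to1$.

\section{Concluding remarks}
\label{Con}

For $2<\tau<3$, the grand canonical ensemble of simple graphs with
hidden color remains calculable. The cluster equations keep their form,
while the subgraph rules and the percolation criterion hold with
moments renormalized according to eq.~(\ref{gap}). The renormalization
depends on $\T$, so a coloring that drops out of the cluster equations
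can still move the threshold. The triangle exponent differs from that
for prescribed degrees, which confirms the sensitivity to the choice of
ensemble anticipated in ref.~\cite{S2}.

The proofs do not cover the marginal exponents $\tau=2,3$, or the
window around $\lambda\rho=1$. They also require all $T_{ab}>0$. If
some color pairs are forbidden, different colors may acquire different
cutoff scales, and it would be interesting to know which power
countings can then occur.

\end{document}
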